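\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\supp}{supp}

\title{Injective parabolic homomorphisms of Hecke monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20M15, 20C08}
\begin{document}
\begin{abstract}
A homomorphism of Hecke monoids is weakly parabolic if it preserves the elements of the form $w_Kw_J$, where $w_K$ and $w_J$ are the longest elements of two nested parabolic subgroups.
We classify the injective, fully supported, weakly parabolic homomorphisms between irreducible Weyl groups with domain not of type $G_2$.
For fully supported homomorphisms this proves a conjecture of Berenstein, Greenstein and Li.
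We also give a test for the injectivity of an arbitrary homomorphism out of a finite Hecke monoid.
\end{abstract}
\maketitle

\section{Introduction}
Let $(W,S)$ be a finite Coxeter system.
The Demazure product $\star$ makes the set $W$ into the \emph{Hecke monoid}, whose monoid algebra is the Iwahori--Hecke algebra with parameter $0$.
Homomorphisms $\phi\colon (W',\star)\to (W,\star)$ were studied systematically by Berenstein, Greenstein and Li \cite{BGL}.
The aim of this paper is to prove their conjecture on injective parabolic homomorphisms.

For $K\subset S$, let $w_K$ be the longest element of the subgroup generated by $K$.
A homomorphism $\phi$ sends each simple reflection $s_i\in W'$ to $w_{K_i}$ for some $K_i\subset S$.
We use the following notions from \cite{BGL}.
\begin{itemize}
\item $\phi$ is \emph{fully supported} if $\bigcup_i K_i = S$.
\item $\phi$ is \emph{homogeneous} if it is also a homomorphism of groups.
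\item An element of $W$ is \emph{parabolic} if it has the form $w_Kw_J$ with $J\subset K$.
These elements arose in the work of Berenstein and Kazhdan on unipotent crystals \cite{BK}.
We call $\phi$ \emph{weakly parabolic} if it maps parabolic elements to parabolic elements.
A \emph{parabolic} homomorphism is a weakly parabolic one with an additional property, which we will not need.
\end{itemize}
Homogeneous homomorphisms are parabolic.
It is shown in \cite{BGL} that $K_1 = \{1,\dots,n - 1\}$ and $K_2 = \{2,\dots,n\}$ define three further families of injective parabolic homomorphisms
\[
\phi_n^A\colon A_2\to A_n,\qquad \phi_n^B\colon B_2\to B_n,\qquad \phi_n^D\colon B_2\to D_n\quad (\text{$n$ even}).
\]
Conjecture~1.3 of \cite{BGL} concerns injective parabolic homomorphisms between irreducible Weyl groups other than $G_2$.
It says that they are generated under composition by these families and the homogeneous homomorphisms, up to diagram automorphisms and certain modifications called decorations.
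It was checked there by computer for fully supported homomorphisms of classical types, with domain of rank at most $4$ and codomain of rank at most $6$.

We prove the conjecture for all fully supported homomorphisms, in every rank and including the exceptional types (Theorem~\ref{thm:main}).
The result is stronger than predicted: it is enough that $\phi$ be weakly parabolic, and no decorations occur.
If the support is not full, then $\phi$ is a product of fully supported homomorphisms, one for each component of the support.
One of these factors is already injective (Corollary~\ref{cor:general support}), except that this can fail for the domain $B_2$ (Remark~\ref{rem:B2}).
We do not describe the other factors.

The proof starts from a test for injectivity (Theorem~\ref{thm:injectivity}).
It applies to every homomorphism with finite domain, and so reduces \cite[Problem~2]{BGL} in finite type to the computation of one product for each generator.
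We also answer negatively the question in \cite[Section~1]{BGL} whether the elements $u_{J,K}$ introduced there are always parabolic (Proposition~\ref{prop:u}).

\subsection{Organization of this paper}
Section~\ref{sec:Preliminaries} fixes notation and collects some facts on Hecke monoids.
In Section~\ref{sec:Injectivity} we prove the test for injectivity and attach to $\phi$ subsets $L_i\subset K_i$ which control it.
Section~\ref{sec:Rank two} treats domains of rank two, by means of an identity between fundamental weights.
In Section~\ref{sec:Higher rank} we show that in higher rank the sets $L_i$ cover $S$, which forces $\phi$ to be homogeneous.
The results are put together in Section~\ref{sec:Classification}.

\section{Preliminaries}\label{sec:Preliminaries}
\subsection{Coxeter groups}
All Coxeter groups in this paper are finite.
Our references are \cite{BB,Bou}.
We regard $S$ as the vertex set of the Coxeter graph, so that we can speak of the components of a subset of $S$.
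The vertices are numbered as in \cite{Bou}.
In particular, in type $B_n$ the double bond joins $n - 1$ and $n$, and in type $D_n$ the vertices $n - 1$ and $n$ are both joined to $n - 2$.
We write $[a,b] = \{a,a + 1,\dots,b\}$.

For $J\subset S$, let $W_J$ be the subgroup generated by $J$.
For $x\in W$, let $R(x)$ be its right descent set and $\supp x$ the smallest $J$ with $x\in W_J$.
Put $s^* = w_Ssw_S$ for $s\in S$.
The map $x\mapsto w_Sx$ reverses the Bruhat order, and $R(w_Sx) = S\setminus R(x)$.
In particular $R(w_Sw_L) = S\setminus L$.
Since $(w_Sw_L)^{-1} = w_Sw_{L^*}$, the element $w_Sw_L$ is its own inverse if and only if $L = L^*$.

\subsection{Hecke monoids}
The product $\star$ is determined by the rule that $x\star s$ is the longer of $x$ and $xs$ for $s\in S$.
The following facts are standard; see \cite{BGL} and \cite[Section~3]{KM}.
\begin{itemize}
\item[(H1)] If $\ell(xy) = \ell(x) + \ell(y)$, then $x\star y = xy$.
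We always have $(x\star y)^{-1} = y^{-1}\star x^{-1}$, $\supp(x\star y) = \supp x\cup\supp y$ and $R(y)\subset R(x\star y)$.
\item[(H2)] The element $x\star w_J$ (resp.\ $w_J\star x$) is the longest element of $xW_J$ (resp.\ $W_Jx$).
\item[(H3)] The $\star$-product of a word in $S$ is at least, in the Bruhat order, the product of any reduced subword.
\item[(H4)] The idempotents are the elements $w_J$.
\item[(H5)] For $M\subset S$ there is a homomorphism $p_M\colon (W,\star)\to (W_M,\star)$ which fixes $M$ and sends $S\setminus M$ to $1$.
\end{itemize}
If $C$ is a component of $K\subset S$, then $p_C$ restricts on $W_K$ to the projection onto the direct factor $W_C$.

\begin{lem}\label{lem:projection}
For $M\subset S$ and $z\in W$, we have $(w_Sw_M)\star z = w_Sw_Mp_M(z)$.
\end{lem}
\begin{proof}
For $x\in W_M$ we have $R(w_Sw_Mx) = (S\setminus M)\cup R(x)$.
Hence $(w_Sw_Mx)\star s = w_Sw_M(x\star p_M(s))$ for every $s\in S$.
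The lemma follows by induction on $\ell(z)$.
\end{proof}

\subsection{Products of two longest elements}
From now on $W$ is a Weyl group with root system $\Phi$.
Let $\Phi_J$ be the subsystem spanned by $J$.
When $S$ is connected, $\theta$ denotes the highest root.
The formula for $w_J\star w_K$ used below, and the second assertion of the next lemma, can also be found in \cite{BGL}.

\begin{lem}\label{lem:two}
Let $J,K\subset S$ and put $Z = \Phi^+\setminus(\Phi_J\cup\Phi_K)$.
Then
\[
\{\beta\in\Phi^+\mid (w_J\star w_K)\beta > 0\} = w_K(Z).
\]
If $S$ is connected, then $w_J\star w_K = w_S$ if and only if $J = S$ or $K = S$.
\end{lem}
\begin{proof}
The shortest element of $w_JW_K$ is $w_Jw_{J\cap K}$.
Hence $w_J\star w_K = w_Jw_{J\cap K}w_K$, and this element makes $\Phi_K^+$ negative.
Both $w_K$ and $w_{J\cap K}$ permute $\Phi^+\setminus\Phi_K$.
For $\gamma\in\Phi^+\setminus\Phi_K$, the root $w_Jw_{J\cap K}\gamma$ is positive if and only if $\gamma\notin\Phi_J$.
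This gives the first assertion.
The second follows because $\theta\in Z$ unless $J = S$ or $K = S$.
\end{proof}

\subsection{Parabolic elements}
\begin{lem}\label{lem:support}
If $K$ is connected and $J\subsetneq K$, then $\supp(w_Kw_J) = K$.
Any parabolic element $x$ has the form $w_Pw_L$ with $P = \supp x$ and $L\subset P$.
\end{lem}
\begin{proof}
Put $M = \supp(w_Kw_J)\subset K$.
Then $w_M\star w_J = w_M\star(w_Kw_J)\star w_J = w_K$, so $M = K$ by Lemma~\ref{lem:two}.
For general $J\subset K$, the element $w_Kw_J$ is the product of $w_Cw_{J\cap C}$ over the components $C$ of $K$.
Each factor is trivial or has support $C$.
\end{proof}

\subsection{Homomorphisms}
Let $(W',S')$ be another Weyl group.
We write $s_i$ for the simple reflection at a vertex $i\in S'$ and $m_{ij}$ for the order of $s_is_j$.
Let $\phi\colon (W',\star)\to (W,\star)$ be a homomorphism.
By (H4) we have $\phi(s_i) = w_{K_i}$ for some $K_i\subset S$.
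For $I\subset S'$, put $K_I = \bigcup_{i\in I}K_i$.
Then (H1) and (H4) give
\[
\supp\phi(x) = K_{\supp x},\qquad \phi(w_I) = w_{K_I},\qquad \phi(x^{-1}) = \phi(x)^{-1}.
\]
We call $K_{S'}$ the support of $\phi$.
A homogeneous homomorphism sends $w_Iw_J$ to $w_{K_I}w_{K_J}$, so it is weakly parabolic.

\subsection{Unfoldings}\label{subsec:unfolding}
The orbits of a diagram automorphism, taken as the sets $K_i$, define injective, fully supported, homogeneous homomorphisms
\[
B_n\to A_{2n - 1},\quad B_n\to A_{2n},\quad B_n\to D_{n + 1},\quad F_4\to E_6,\quad G_2\to D_4;
\]
see \cite{Muh} and \cite{BGL}.
We call them \emph{unfoldings}.
Let $\psi$ be an unfolding of $W$.
If $\phi$ is fully supported and weakly parabolic, then so is $\psi\circ\phi$.
If $\psi\circ\phi$ is homogeneous, then so is $\phi$, because $\psi$ is an injective homomorphism of groups.
This will allow us to assume that $W$ is simply laced.

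\section{Injectivity}\label{sec:Injectivity}
\subsection{A test for injectivity}
The following theorem is similar in spirit to the self-injectivity of the $0$-Hecke algebra \cite{Fay}.
It holds for any finite Coxeter group $W'$.

\begin{thm}\label{thm:injectivity}
A homomorphism $\phi$ from $(W',\star)$ to any monoid is injective if and only if $\phi(w_{S'}s_i)\ne\phi(w_{S'})$ for every $i\in S'$.
\end{thm}
\begin{proof}
The condition is clearly necessary, so assume that it holds.
Let $x\in W'$ with $xs_i > x$ and put $v = w_{S'}(xs_i)^{-1}$.
Then $\ell(v) + \ell(x) = \ell(w_{S'}) - 1$, and hence
\begin{equation}\label{eq:coatom}
w_{S'}s_i = v\star x,\qquad w_{S'} = v\star x\star s_i.
\end{equation}
Therefore $\phi(x\star s_i)\ne\phi(x)$.
It follows that $R(x) = \{i\mid \phi(x)\phi(s_i) = \phi(x)\}$ depends only on $\phi(x)$.

Assume that $\phi(x) = \phi(y)$, so that $R(x) = R(y)$.
We prove $x = y$ by descending induction on $\ell(x)$.
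If $x = w_{S'}$, then $R(y) = S'$ and $y = w_{S'}$.
Otherwise take $i\notin R(x)$.
Then $\phi(xs_i) = \phi(x)\phi(s_i) = \phi(ys_i)$, and $xs_i = ys_i$ by induction.
\end{proof}

\subsection{The sets $L_i$}
Let $\phi\colon (W',\star)\to (W,\star)$ be a homomorphism.
For $i\in I\subset S'$, define
\[
L_i^I = K_I\setminus R(\phi(w_Is_i)),\qquad L_i = L_i^{S'}.
\]
By Theorem~\ref{thm:injectivity}, $\phi$ is injective if and only if every $L_i$ is nonempty.

\begin{lem}\label{lem:L}
Let $i\in I\subset S'$.
\begin{enumerate}
\item We have $L_i^I\subset K_i$, and $L_i^I\cap K_j = \emptyset$ for $j\in I\setminus\{i\}$.
\item We have $L_i\subset L_i^I$.
\item If $\phi$ is weakly parabolic, $I$ is connected and $\#I\ge 2$, then $\phi(w_Is_i) = w_{K_I}w_{L_i^I}$.
\item If $L_j = K_j$ for all $j\in S'$, then $\phi$ is homogeneous.
\end{enumerate}
\end{lem}
\begin{proof}
For $j\in I\setminus\{i\}$ we have $(w_Is_i)\star s_j = w_Is_i$, so $K_j\subset R(\phi(w_Is_i))$.
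This gives (1).
We have $w_{S'}s_i = (w_{S'}w_I)\star(w_Is_i)$, so (2) follows from (1) and (H1).
Part (3) follows from Lemma~\ref{lem:support}, applied in $W'$ and in $W$.

For (4), let $xs_j > x$.
By \eqref{eq:coatom} we have $R(\phi(x))\subset R(\phi(w_{S'}s_j))$, and the latter set does not meet $K_j$.
Hence $\phi(xs_j) = \phi(x)\star w_{K_j} = \phi(x)w_{K_j}$.
Since $w_{K_j}^2 = 1$, this identity also holds when $xs_j < x$.
So $\phi$ is a homomorphism of groups.
\end{proof}

\subsection{From rank two to the whole group}
In general the inclusion $L_i\subset L_i^I$ is strict.
The next lemma gives equality on certain components.

\begin{lem}\label{lem:propagation}
Assume that $S'$ is connected of rank at least three, and that $\phi$ is fully supported and weakly parabolic.
Let $I = \{i,j\}$ be an edge of $S'$ and $C$ a component of $K_I$ which meets $L_i$.
If no two vertices of $L_i^I\cap C$ are adjacent, then $L_h\cap C = L_h^I\cap C$ for $h = i,j$.
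\end{lem}
\begin{proof}
By Lemma~\ref{lem:support}, $\phi(w_{S'}w_I) = w_Sw_M$ for some $M\subset S$.
Since $(w_{S'}w_I)\star w_I = w_{S'}$, Lemma~\ref{lem:projection} gives $w_S = w_Sw_Mw_{M\cap K_I}$.
Hence $M\subset K_I$.
Apply $\phi$ to $w_{S'}s_h = (w_{S'}w_I)\star(w_Is_h)$.
Lemmas~\ref{lem:projection} and~\ref{lem:L} give $w_{L_h} = w_Mp_M(w_{K_I}w_{L_h^I})$.
Projecting to $W_C$ and putting $N = M\cap C$, we get
\begin{equation}\label{eq:restriction}
w_{L_h\cap C} = w_Np_N(w_Cw_{L_h^I\cap C})\qquad (h = i,j).
\end{equation}
So it is enough to prove that $N = C$.

Assume that $N\ne C$ and put $T = L_i^I\cap C$.
The element $w_Cw_N$ has support $C$, and $w_T$ is a product of distinct commuting simple reflections.
Hence $w_T\le w_Cw_N$, that is, $w_Cw_T\ge w_N$.
A reduced word for $w_Cw_T$ thus contains a reduced word for $w_N$ as a subword, and $p_N(w_Cw_T) = w_N$ by (H3).
Now \eqref{eq:restriction} gives $L_i\cap C = \emptyset$, a contradiction.
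\end{proof}

\section{Rank two}\label{sec:Rank two}
Throughout this section $S$ is connected and simply laced, and $J,K\subset S$ satisfy $J\cup K = S$.
The sets
\[
A = S\setminus J\subset K,\qquad B = S\setminus K\subset J
\]
are disjoint.
We study when $w_J\star w_K$ and $w_J\star w_K\star w_J$ have the form $w_Sw_L$.
Roots are normalized by $(\beta,\beta) = 2$.
We write $\alpha_a$ and $\omega_a$ for the simple root and the fundamental weight at $a\in S$.

\subsection{Two factors}
\begin{prop}\label{prop:A2}
Assume that $w_J\star w_K = w_Sw_L$ with $L\ne\emptyset$.
Then $S$ has type $A_n$ with $n\ge 2$, the sets $A$ and $B$ consist of its two ends, one each, and $L = B$.
\end{prop}
\begin{proof}
We have $J,K\ne S$.
By Lemma~\ref{lem:two}, the set $Z = \Phi^+\setminus(\Phi_J\cup\Phi_K)$ equals $w_K(\Phi_L^+)$.
Hence every positive root in the span of $Z$ belongs to $Z$.
Now $Z$ contains $\theta$ and no simple root.
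So if $\theta - \alpha_a$ is a root, then it lies in $\Phi_J\cup\Phi_K$, and its support is a proper subset of $S$.

In types $D$ and $E$ there is a root $\theta - \alpha_a$ with full support.
Hence $S$ has type $A_n$.
Taking $a = 1$ and $a = n$, we see that $J$ and $K$ are $[1,n - 1]$ and $[2,n]$ in some order.
Then $Z = \{\theta\}$, and $w_K\theta$ is the simple root at the vertex of $B$.
\end{proof}

\subsection{The numbers $d_M(a,b)$}
For $M\subset S$ and $a,b\in S$, put
\[
d_M(a,b) = (\omega_a - w_M\omega_a,\omega_b).
\]
This is symmetric in $a$ and $b$.
It vanishes unless $a$ and $b$ lie in the same component of $M$.
In that case it is positive, and it can be computed in the root system of that component.
In particular $d_S(a,b)$ is the coefficient of $\alpha_b$ in $\omega_a + \omega_{a^*}$.

The following values come from the tables in \cite{Bou}.
Vectors are written in the basis of simple roots, and $\theta_b$ denotes the coefficient of $\alpha_b$ in $\theta$.
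\begin{itemize}
\item Type $A_n$: $\theta = (1,\dots,1)$ and $d_S(a,b) = \min\{a,b,n + 1 - a,n + 1 - b\}$.
\item Type $D_n$: $\theta = (1,2,\dots,2,1,1)$. For $a,b\le n - 2$ and $c\in\{n - 1,n\}$,
\begin{gather*}
d_S(a,b) = 2\min\{a,b\},\qquad d_S(a,c) = a,\\
d_S(c,c) = \lfloor n/2\rfloor,\qquad d_S(n - 1,n) = \lfloor (n - 1)/2\rfloor.
\end{gather*}
These formulas are also valid for $D_3 = A_3$.
\item Type $E_6$: $\theta = (1,2,2,3,2,1)$ and
\[
\omega_1 + \omega_6 = (2,2,3,4,3,2),\qquad \omega_3 + \omega_5 = (3,4,6,8,6,3).
\]
\item Type $E_7$: $\theta = (2,2,3,4,3,2,1)$, $2\omega_7 = (2,3,4,6,5,4,3)$ and
\[
2\omega_2 = (4,7,8,12,9,6,3),\qquad 2\omega_5 = (6,9,12,18,15,10,5).
\]
\end{itemize}
Every other fundamental weight $\omega_a$ in type $E$ lies in the root lattice.
For these we have $\omega_a\ge\theta$, and hence $d_S(a,b)\ge 2\theta_b$ for all $b$.

\subsection{Three factors}
In this subsection we assume that
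\[
w_J\star w_K\star w_J = w_Sw_L,
\]
where $L$ may be empty.
The left hand side is its own inverse and has $J$ in its descent set.
Hence $L = L^*$ and $L\subset A$.
If $L\ne\emptyset$, then $K\ne S$ and so $B\ne\emptyset$.

\begin{lem}\label{lem:identity}
For $a,a'\in A$ we have
\begin{equation}\label{eq:X}
d_S(a,a') = d_K(a,a') + d_L(a,a'^*).
\end{equation}
\end{lem}
\begin{proof}
By (H2) we have $w_Sw_L\in W_Jw_KW_J$, and $W_J$ fixes $\omega_a$ and $\omega_{a'}$.
Hence
\[
(w_K\omega_a,\omega_{a'}) = (w_Sw_L\omega_a,\omega_{a'}) = -(w_L\omega_a,\omega_{a'^*}).
\]
The left hand side is $(\omega_a,\omega_{a'}) - d_K(a,a')$, and the right hand side is $d_L(a,a'^*) - (\omega_a,\omega_{a'^*})$.
Finally, $(\omega_a,\omega_{a'} + \omega_{a'^*}) = d_S(a,a')$.
\end{proof}

In the next lemma, an isolated vertex of $L$ counts as an end of its component.

\begin{lem}\label{lem:ends}
Assume that $B\ne\emptyset$.
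Then $L = A\cap A^*$.
Moreover, if $a$ is an end of a component of $L$ of type $A$ and $b\in B$, then one of the following holds.
\begin{enumerate}
\item $S$ has type $A_n$, and $a$ or $b$ is a leaf of $S$.
\item $S$ has type $D_n$ and $a$ is a leaf of $S$. If $n\ge 5$ and $a\ne 1$, then $b\in\{1,2\}$.
\item $S$ has type $E_6$, $a\in\{1,6\}$ and $b = 2$.
\item $S$ has type $E_7$, $a = 7$ and $b = 1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a\in A\cap A^*$.
The vector $\beta = w_K\omega_a + \omega_{a^*} = w_K\omega_a - w_S\omega_a$ lies in the root lattice.
By \eqref{eq:X} with $a' = a^*$, we have
\[
(\beta,\beta) = 2\bigl(d_S(a,a^*) - d_K(a,a^*)\bigr) = 2d_L(a,a).
\]
For $b\in B$ the weight $\omega_b$ is fixed by $w_K$, so $(\beta,\omega_b) = d_S(a,b) > 0$.
Hence $\beta\ne 0$ and $a\in L$.
This proves $L = A\cap A^*$.

If $a$ is an end of a component of $L$ of type $A$, then $d_L(a,a) = 1$, so $\beta$ is a root.
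Hence $d_S(a,b)\le\theta_b$.
By the values listed above, for $a\ne b$ this inequality implies one of (1)--(4).
\end{proof}

\subsection{The domain $B_2$}
\begin{prop}\label{prop:B2}
Assume that
\[
w_J\star w_K\star w_J = w_Sw_L,\qquad w_K\star w_J\star w_K = w_Sw_{L'}
\]
with $L,L'\ne\emptyset$.
Then $L = A$ and $L' = B$.
Up to exchanging $J$ with $K$ and applying an automorphism of $S$, one of the following holds.
\begin{enumerate}
\item $S$ has type $A_n$ with $n\ge 3$, $A = \{1,n\}$, and $B$ consists of the one or two central vertices.
\item $S$ has type $D_n$, $A = \{1\}$ and $B = \{n - 1,n\}$.
\item $S$ has type $D_n$ with $n$ even, $A = \{1\}$ and $B = \{n\}$.
\end{enumerate}
\end{prop}
\begin{proof}
The results of the previous subsection also apply with $J$ and $K$ exchanged.
Thus $L = A\cap A^*$, $L' = B\cap B^*$ and
\begin{equation}\label{eq:Y}
d_{L'}(b,b'^*) = d_S(b,b') - d_J(b,b')\qquad (b,b'\in B).
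\end{equation}
In cases (1)--(3) the sets $A$ and $B$ are stable under $*$, so it is enough to prove the last assertion.
Note that $L$ and $L'$ are disjoint.

\emph{Type $E$.}
We may assume that $L$ does not contain the branch vertex, so that its components have type $A$.
By Lemma~\ref{lem:ends}, either $S$ has type $E_6$ and $B = \{2\}$, or $S$ has type $E_7$ and $B = \{1\}$.
Then $L' = B$ is a single vertex, and this contradicts Lemma~\ref{lem:ends} with $J$ and $K$ exchanged.

\emph{Type $A_n$.}
Since $L$ and $L'$ are stable under $*$, we may assume that $1,n\notin L'$.
Lemma~\ref{lem:ends}, applied to an end of a component of $L'$, gives $A\subset\{1,n\}$.
Hence $A = L = \{1,n\}$ and $J = [2,n - 1]$.
The right hand side of \eqref{eq:Y} is then always $1$.
So $B = L'$ is connected and each of its vertices is an end.
Since $B = B^*$, we get (1).

\emph{Type $D_n$.}
We first reduce to the case $L = \{1\}$.
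We may assume that $n - 2\notin L$.
By Lemma~\ref{lem:ends}, the ends of the components of $L$ are leaves of $S$, so $L\subset\{1,n - 1,n\}$.
If $n = 4$, then after an automorphism we have $L = \{1\}$ or $L\supset\{3,4\}$.
In the latter case $B\subset\{1,2\}$.
If $n\ge 5$ and $L\ne\{1\}$, then $B\subset\{1,2\}$ by Lemma~\ref{lem:ends}.
Now if $B\subset\{1,2\}$, then $L'$ has type $A$ and its ends are leaves of $S$.
Hence $L' = \{1\}$, and we exchange $J$ with $K$.

Assume that $L = \{1\}$ and $A\ne\{1\}$.
Since $A\cap A^* = \{1\}$, the rank $n$ is odd and $A = \{1,a\}$ with $a\in\{n - 1,n\}$.
The set $L' = L'^*$ contains neither $a$ nor $a^*$, so it contains a vertex of $[2,n - 2]$.
Hence $1$ and $a$ lie in different components of $K$, and \eqref{eq:X} gives $d_S(1,a) = 0$.
This is absurd.
Therefore $A = \{1\}$, and $J$ has type $D_{n - 1}$.

Assume that the smallest vertex $b$ of $B$ is at most $n - 2$.
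Then \eqref{eq:Y} gives $d_{L'}(b,b) = 2$.
So $b$ lies in $L'$ and is not an end of a component of type $A$.
Since $L'\subset B\subset[b,n]$, this forces $L' = B = [b,n]$.
Thus $L'$ has type $D_m$ with $m\ge 3$, and $d_{L'}(n,n) + d_{L'}(n,n - 1) = m - 1\ge 2$.
But by \eqref{eq:Y} this sum is $(n - 1) - (n - 2) = 1$.
This contradiction shows that $B\subset\{n - 1,n\}$.
Since $B\cap B^*\ne\emptyset$, we get (2) or (3).
\end{proof}

\section{Higher rank}\label{sec:Higher rank}
In this section we prove the following theorem.

\begin{thm}\label{thm:higher rank}
Let $W'$ and $W$ be irreducible Weyl groups, with $W'$ of rank at least three.
Let $\phi\colon (W',\star)\to (W,\star)$ be fully supported and weakly parabolic.
Assume that $L_i\ne\emptyset$ for some $i$ such that $m_{ij} = 3$ for some $j$.
Then $\phi$ is injective and homogeneous.
\end{thm}

By subsection~\ref{subsec:unfolding} we may assume that $W$ is simply laced, and we do so until the end of the section.
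The graph $S'$ is a tree and $m_{ij}\in\{2,3,4\}$ for $i\ne j$.
By Lemma~\ref{lem:L}, a vertex $a\in L_i$ lies in $K_i$ and in no other $K_j$.
We denote by $E(a)$ the component of $K_i$ containing $a$.

\subsection{Commuting generators}
\begin{lem}\label{lem:commuting}
Assume that $m_{ij} = 2$.
Then each component of $K_i\cup K_j$ is contained in $K_i$ or in $K_j$.
In particular, if $a\in L_i$, then every vertex of $K_j$ adjacent to $E(a)$ belongs to $E(a)$.
\end{lem}
\begin{proof}
We have $w_{K_i}\star w_{K_j} = \phi(w_{\{i,j\}}) = w_{K_i\cup K_j}$.
Apply Lemma~\ref{lem:two} to each component.
Since $a\notin K_j$, the component containing $a$ is $E(a)$.
\end{proof}

\subsection{Simple bonds}
\begin{lem}\label{lem:chain}
Assume that $m_{ij} = 3$ and $a\in L_i$.
Let $C$ be the component of $K_i\cup K_j$ containing $a$.
Then $C$ is a path $a = c_1,c_2,\dots,c_n = b$ with $n\ge 2$, and
\[
K_i\cap C = C\setminus\{b\},\qquad K_j\cap C = C\setminus\{a\},\qquad b\in L_j.
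\]
\end{lem}
\begin{proof}
Put $I = \{i,j\}$.
Then $w_Is_i = s_is_j$, so Lemma~\ref{lem:L} gives
\[
w_{K_i\cap C}\star w_{K_j\cap C} = w_Cw_{L_i^I\cap C},\qquad a\in L_i^I\cap C.
\]
By Proposition~\ref{prop:A2}, $C$ is a path of the stated form and $L_i^I\cap C = \{a\}$.
The product in the other order is the inverse, so it is also different from $w_C$.
Hence $L_j^I\cap C = \{b\}$ by the same proposition, and $b\in L_j$ by Lemma~\ref{lem:propagation}.
\end{proof}

\begin{lem}\label{lem:simple bond}
In Lemma~\ref{lem:chain} we have $n = 2$.
In particular $E(a) = \{a\}$.
\end{lem}
\begin{proof}
Assume that $n\ge 3$.
The situation is symmetric in $(i,a)$ and $(j,b)$, and $S'$ has rank at least three.
So we may assume that $j$ has a neighbor $l\ne i$.
Then $m_{il} = 2$.
We have $E(a) = \{c_1,\dots,c_{n - 1}\}$ and $E(b) = \{c_2,\dots,c_n\}$.

Let $C'$ be the component of $K_j\cup K_l$ containing $b$, and put $B = C'\setminus K_j\subset K_l$.
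No vertex of $B$ is adjacent to $E(a)$.
Indeed, such a vertex would lie in $E(a)\setminus K_j = \{a\}$ by Lemma~\ref{lem:commuting}, whereas $a\notin K_l$.

Assume that $m_{jl} = 3$.
By Lemma~\ref{lem:chain}, $C'$ is a path which starts at $b$, runs through $E(b)$, and ends at a vertex of $B$.
This last vertex is adjacent to $c_2\in E(a)$, a contradiction.

Assume that $m_{jl} = 4$.
Then $w_{\{j,l\}}s_j = s_ls_js_l$.
So the results of Section~\ref{sec:Rank two} apply to $C'$ with
\[
J = K_l\cap C',\qquad K = K_j\cap C',\qquad L = L_j^{\{j,l\}}\cap C'\ni b.
\]
In particular $B\ne\emptyset$.
Since $C'$ is connected, some $f\in B$ is adjacent to $E(b)$, and it must be adjacent to $b$.
Thus $b$ has two neighbors $f$ and $c_{n - 1}$ in $C'$.
The component of $b$ in $L$ is a subpath of $E(b)$ with $b$ as an end.
By Lemma~\ref{lem:ends}, $C'$ has type $A$ and $f$ is a leaf of $C'$.
As $c_2$ has no neighbor in $B$, we get $C' = E(b)\cup\{f\}$.

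Put $I = \{i,j,l\}$, which has type $B_3$, and let $D$ be the path $c_1,\dots,c_n,f$.
\begin{claim}
The path $D$ is a component of $K_I$.
\end{claim}
Assume that $g\in K_I\setminus D$ is adjacent to $D$.
First let $g$ be adjacent to $C$.
Since $g\notin C$, we have $g\notin K_i\cup K_j$, so $g\in K_l$.
If $g$ is adjacent to $E(b)$, then $g\in C'$.
If it is adjacent to $a$, then $g\in E(a)$ by Lemma~\ref{lem:commuting}.
Both are impossible.

Next let $g$ be adjacent to $f$.
Since $g\notin C'$, we have $g\in K_i\setminus K_l$.
On the other hand $f\in K_l\setminus K_i$, because $f$ is adjacent to $C$ and does not belong to it.
This contradicts Lemma~\ref{lem:commuting}, and the claim follows.

The element $w_I$ is central in $W'_I$, so $w_Is_i$ is its own inverse.
The same is then true of $\phi(w_Is_i) = w_{K_I}w_{L_i^I}$.
Hence $L_i^I\cap D$ is stable under the involution $*$ of $D$, which exchanges the two ends $a$ and $f$.
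Since $a\in L_i^I$, we get $f\in L_i^I\cap K_l$.
This contradicts Lemma~\ref{lem:L}.
\end{proof}

\subsection{Double bonds}
\begin{lem}\label{lem:double bond}
Assume that $m_{ij} = 3$, $m_{jl} = 4$ and $b\in L_j$.
Let $C$ be the component of $K_j\cup K_l$ containing $b$.
Then $C\subset L_j\cup L_l$ and $C\cap L_l\ne\emptyset$.
\end{lem}
\begin{proof}
We apply Section~\ref{sec:Rank two} to $C$ with
\[
J = K_l\cap C,\quad K = K_j\cap C,\quad L = L_j^{\{j,l\}}\cap C,\quad L' = L_l^{\{j,l\}}\cap C.
\]
We have $b\in L\subset A$, and hence $B\ne\emptyset$.
By Lemma~\ref{lem:simple bond}, $b$ is an isolated vertex of $K$.
So $b$ has a neighbor in $C$, and all its neighbors in $C$ lie in $B$.

We prove that $L'\ne\emptyset$.
Assume the contrary.
Then $B\cap B^* = \emptyset$ by Lemma~\ref{lem:ends} with $J$ and $K$ exchanged.
Let $f$ be any neighbor of $b$ in $C$, and apply Lemma~\ref{lem:ends} to the adjacent vertices $b$ and $f$.
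It shows that $C$ does not have type $E$.
If $C$ has type $D$, then $b$ is a leaf, so $f = f^*$, which is impossible.
Hence $C$ has type $A$.

Lemma~\ref{lem:identity} with $J$ and $K$ exchanged gives $d_C(f,f) = d_J(f,f)$.
Since $b\notin J$, the vertex $f$ is an end of its component in $J$.
So $d_C(f,f) = 1$, and $f$ is a leaf of $C$.
This holds for every neighbor of $b$.
Therefore either $C$ has type $A_2$, or it has type $A_3$ with $b$ in the middle.
In the first case $f = b^*\in L\subset A$, and in the second $f,f^*\in B$.
Both are impossible, so $L'\ne\emptyset$.

Now Proposition~\ref{prop:B2} applies.
In its list, $J$ or $K$ has an isolated vertex only in case (1) with $n = 3$ or $n = 4$.
In these cases $C = A\sqcup B = L\sqcup L'$, and $L = K$.
Since $K$ has an isolated vertex, no two of its vertices are adjacent.
The assertion follows from Lemma~\ref{lem:propagation}.
\end{proof}

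\subsection{Proof of Theorem~\ref{thm:higher rank}}
Let $S'_3$ be the set of $i\in S'$ such that $m_{ij} = 3$ for some $j$.
Then $S'_3 = S'$, except in type $B_r$, where $S'_3 = [1,r - 1]$.
By Lemmas~\ref{lem:chain} and~\ref{lem:double bond}, if $i\in S'_3$ and $L_i\ne\emptyset$, then $L_j\ne\emptyset$ for every neighbor $j$ of $i$.
Hence all the sets $L_j$ are nonempty, and $\phi$ is injective by Theorem~\ref{thm:injectivity}.

Let $\Lambda$ be the union of the sets $L_i$ with $i\in S'_3$ and of all the components $C$ appearing in Lemma~\ref{lem:double bond}.
It is a nonempty subset of $\bigcup_{i\in S'}L_i$.
Let $a\in\Lambda$ and let $g\in S$ be adjacent to $a$.
We prove that $g\in\Lambda$.
Since $\phi$ is fully supported, $g\in K_j$ for some $j$.

Assume that $a\in L_i$ with $i\in S'_3$.
Then $E(a) = \{a\}$, so $j\ne i$, and $m_{ij}\ne 2$ by Lemma~\ref{lem:commuting}.
If $m_{ij} = 3$, then $g\in L_j\subset\Lambda$ by Lemmas~\ref{lem:chain} and~\ref{lem:simple bond}.
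If $m_{ij} = 4$, then $g$ lies in the component of $a$ in $K_i\cup K_j$, which is contained in $\Lambda$.

Otherwise $W'$ has type $B_r$, and $a\in L_r$ lies in a component $C\subset\Lambda$ of $K_{r - 1}\cup K_r$.
If $j\ge r - 1$, then $g\in C$.
If $j < r - 1$, then $g\in E(a)\subset C$ by Lemma~\ref{lem:commuting}.

Since $S$ is connected, we get $\Lambda = S$, and so $S = \bigcup_iL_i$.
As $K_i\cap L_j = \emptyset$ for $j\ne i$, it follows that $K_i = L_i$ for all $i$.
Therefore $\phi$ is homogeneous by Lemma~\ref{lem:L}.
\qed

\section{Classification}\label{sec:Classification}
\subsection{Fully supported homomorphisms}
\begin{thm}\label{thm:main}
Let $W'$ and $W$ be irreducible Weyl groups, with $W'$ not of type $G_2$.
Let $\phi\colon (W',\star)\to (W,\star)$ be injective, fully supported and weakly parabolic.
Then, up to automorphisms of the Coxeter graphs, the following hold.
\begin{enumerate}
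\item If the rank of $W'$ is not two, then $\phi$ is homogeneous.
\item If $W'$ has type $A_2$, then $\phi = \phi_n^A$ for some $n\ge 2$.
\item If $W'$ has type $B_2$, then $\phi$ is one of the following: $\phi_n^B$ with $n\ge 2$; the composition of $\phi_n^B$ with one of the three unfoldings of $B_n$; $\phi_n^D$ with $n\ge 4$ even.
\end{enumerate}
\end{thm}
\begin{proof}
All the sets $L_i$ are nonempty by Theorem~\ref{thm:injectivity}.
Part (1) is trivial in rank one, and follows from Theorem~\ref{thm:higher rank} in rank at least three.

Let $W'$ have rank two, and first let $W$ be simply laced.
By Lemma~\ref{lem:L}, we can apply Proposition~\ref{prop:A2} or Proposition~\ref{prop:B2} to $K_1$ and $K_2$.
The former gives $\phi_n^A$.
In the latter, case (1) is the composition of some $\phi_m^B$ with the unfolding to $A_{2m - 1}$ or $A_{2m}$.
Case (2) is the composition of $\phi_{n - 1}^B$ with the unfolding to $D_n$, and case (3) is $\phi_n^D$.

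If $W$ is not simply laced, compose $\phi$ with the unfolding $B_n\to A_{2n - 1}$, $F_4\to E_6$ or $G_2\to D_4$.
The result is in the above list, and its sets $K_1$ and $K_2$ are stable under the diagram automorphism defining the unfolding.
This leaves only case (1) of Proposition~\ref{prop:B2} in type $A_{2n - 1}$, which gives $\phi = \phi_n^B$.
\end{proof}

Conversely, the homomorphisms in (2) and (3) are injective and parabolic by \cite{BGL}.
So is any homogeneous homomorphism which sends no generator to $1$.

\subsection{Arbitrary support}
If $\phi$ is not fully supported, then it is the product of the homomorphisms $p_D\circ\phi$, where $D$ runs over the components of its support.
Each of them is fully supported as a map to $W_D$, and it is weakly parabolic if $\phi$ is.

\begin{cor}\label{cor:general support}
Let $W'$ be an irreducible Weyl group not of type $B_2$ or $G_2$, and let $W$ be any Weyl group.
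If $\phi\colon (W',\star)\to (W,\star)$ is injective and weakly parabolic, then there is a component $D$ of its support such that $p_D\circ\phi$ is injective.
Hence $p_D\circ\phi$ is as in Theorem~\ref{thm:main}.
\end{cor}
\begin{proof}
This is clear in rank one.
Otherwise take $i,j$ with $m_{ij} = 3$ and a component $D$ which meets $L_i$.
Then $p_D\circ\phi$ takes different values at $w_{S'}s_i$ and $w_{S'}$.
In rank at least three we apply Theorem~\ref{thm:higher rank}.
In type $A_2$ the element $w_{S'}s_j$ is the inverse of $w_{S'}s_i$, and we apply Theorem~\ref{thm:injectivity}.
\end{proof}

\begin{rem}\label{rem:B2}
The corollary is false for $B_2$.
In type $A_3$, take $K_1 = \{1\}$ and $K_2 = \{2,3\}$.
Then
\[
w_{K_2}\star w_{K_1}\star w_{K_2} = w_S,\qquad w_{K_1}\star w_{K_2}\star w_{K_1} = w_Ss_2.
\]
So we get a weakly parabolic homomorphism $B_2\to A_3$ with $L_1 = \emptyset$ and $L_2\ne\emptyset$.
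Exchanging $K_1$ and $K_2$ gives a second one.
Neither is injective, but their product $B_2\to A_3\times A_3\subset A_7$ is injective by Theorem~\ref{thm:injectivity}.
\end{rem}

\subsection{The elements $u_{J,K}$}
For $J,K\subset S$, let $\mu$ be the least number of factors for which the alternating product $w_J\star w_K\star w_J\star\cdots$ equals $w_{J\cup K}$.
Let $x$ be the alternating product with $\mu - 1$ factors, and put $u_{J,K} = w_{J\cup K}x$ as in \cite[(1.1)]{BGL}.
This element was parabolic in all the cases examined there.

\begin{prop}\label{prop:u}
In type $A_6$, let $J = \{1,5,6\}$ and $K = \{2,3,4,5\}$.
Then $u_{J,K}$ is not parabolic.
\end{prop}
\begin{proof}
We write permutations in one-line notation.
By (H2), $w_S(x\star w_J)$ is obtained from $w_Sx$ by sorting into increasing order the entries in each block of positions determined by $J$.
The nontrivial blocks are $\{1,2\}$ and $\{5,6,7\}$ for $J$, and $\{2,\dots,6\}$ for $K$.
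Starting from $w_S$, we get
\[
7654321\xrightarrow{J}6754123\xrightarrow{K}6124573\xrightarrow{J}1624357\xrightarrow{K}1234567.
\]
Hence $\mu = 4$ and $u_{J,K} = 1624357$, which has support $K$.
The element $w_Ku_{J,K} = 1264537$ has support $\{3,4,5\}$ and differs from $w_{\{3,4,5\}} = 1265437$.
So it is not of the form $w_L$, and $u_{J,K}$ is not parabolic by Lemma~\ref{lem:support}.
\end{proof}

\begin{thebibliography}{BGL}
\bibitem[BGL]{BGL}
A.~Berenstein, J.~Greenstein and J.-R.~Li, \emph{Hecke monoids, their homomorphisms and parabolicity}, arXiv:2605.09761.

\bibitem[BK]{BK}
A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Quantum groups, Contemp. Math., vol.~433, Amer. Math. Soc., 2007, pp.~13--88.

\bibitem[BB]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

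\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer, 2002.

\bibitem[Fay]{Fay}
M.~Fayers, \emph{$0$-Hecke algebras of finite Coxeter groups}, J. Pure Appl. Algebra \textbf{199} (2005), 27--41.

\bibitem[KM]{KM}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem[M\"uh]{Muh}
B.~M\"uhlherr, \emph{Coxeter groups in Coxeter groups}, Finite geometry and combinatorics (Deinze, 1992), London Math. Soc. Lecture Note Ser., vol.~191, Cambridge Univ. Press, 1993, pp.~277--287.
\end{thebibliography}
\end{document}
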